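\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RG}{\mathcal R_G(M)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gn}{g_{\mathrm{nor}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large and prescribed eigenvalues]{Large and prescribed eigenvalues of the Laplacian of $G$-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

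\begin{abstract}
Let a compact Lie group $G$ act on a closed manifold of dimension $n\ge3$. Colbois, Dryden and El Soufi showed that, for a nontransitive action, the first eigenvalue of the Laplacian on invariant functions is unbounded among invariant metrics of fixed volume. They asked whether, for finite $G$, this remains true for the first eigenvalue $\lambda_1$ on all functions. We show that it does, and we settle the question for every compact Lie group: $\lambda_1$ is bounded exactly when the action has cohomogeneity one with isotropy irreducible principal orbits, or is transitive with all invariant distributions integrable. We also strengthen their theorem on conformal classes. If the principal orbits have positive dimension and codimension, then the volume and any finite list of distinct invariant eigenvalues can be prescribed in every invariant conformal class. In cohomogeneity at least three the multiplicities are arbitrary as well, and if the conformal class is allowed to vary, the same data can be prescribed for the full spectrum.
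\end{abstract}

\maketitle

\noindent Mathematics Subject Classification (2020): 58J50, 35P15, 35B27, 57S15

\noindent Keywords: Laplacian, eigenvalue, invariant metric, homogenization, prescribed spectrum

\section{Introduction}

\subsection{Background and motivation}

Throughout, $M$ is a closed connected manifold of dimension $n$, and metrics are smooth. We write $v_g$ for the volume element of a metric $g$ and
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$$
for the eigenvalues of its Laplacian $\Delta_g$. On a surface, the scale invariant quantity $\lambda_1(g)\Vol(g)^{2/n}$ is bounded, a fact which goes back to J.~Hersch \cite{H} and to P.~Yang and S.-T.~Yau \cite{YY}. For $n\ge3$ it is unbounded on every manifold, as B.~Colbois and J.~Dodziuk proved in \cite{CD}. In these dimensions Y.~Colin de Verdi\`ere \cite{CV2} showed that any finite part of the spectrum can be prescribed, and J.~Lohkamp \cite{Loh} that the volume can be prescribed with it. Upper bounds reappear within a conformal class. In particular, N.~Korevaar \cite{K} (see also \cite{Ha}) found a constant $C_n$, depending only on $n$, such that
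\begin{equation}\label{korevaar}
\lambda_k(g)\Vol(g)^{2/n}\le C_nk^{2/n}\qquad(k\ge1)
\end{equation}
whenever $g$ is conformal to a metric of nonnegative Ricci curvature.

Now let a compact Lie group $G$, possibly disconnected or finite, act smoothly on $M$. Let $\RG$ be the set of invariant metrics, and let $d$ be the \emph{cohomogeneity}, that is, the codimension of a principal orbit $G/H$. When $d\ge1$, the eigenvalues of $\Delta_g$ on invariant functions form a sequence $\lambda_k^G(g)\ge\lambda_k(g)$. Building on the work of M.~Abreu and P.~Freitas \cite{AF} on $S^2$, Colbois, E.~Dryden and A.~El Soufi \cite[Theorems 1.2 and 1.5]{CDE} proved for $n\ge3$ that $\lambda_1^G\Vol^{2/n}$ is unbounded in each invariant conformal class if $1\le d\le n-1$, and is unbounded on $\RG$ if $G$ is finite. Invariant eigenvalues have since been studied for toric K\"ahler metrics \cite{LS}, under curvature assumptions \cite{HM}, and for the Steklov problem \cite{Lon}.

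A lower bound on $\lambda_1^G$ gives no control of the other eigenfunctions, and \cite[Remark 3.1]{CDE} asks whether $\lambda_1\Vol^{2/n}$ itself is unbounded on $\RG$ for finite $G$. P.~Cernea \cite{Ce} confirmed this for certain free actions on spheres and for finite subgroups of a compact connected nonabelian Lie group acting by translations. For transitive actions, sufficient conditions for unboundedness were given by H.~Urakawa \cite{U} and by H.~Muto and Urakawa \cite{MU}. We consider two questions.
\begin{itemize}
\item For exactly which actions is $\lambda_1\Vol^{2/n}$ bounded on $\RG$?
\item Which values can the volume and finitely many eigenvalues take together, in an invariant conformal class or in $\RG$?
\end{itemize}
Except in Section \ref{low}, we assume $n\ge3$.

\subsection{$G$-invariant metrics with large first eigenvalue}

Call the action \emph{rigid} in either of the following cases:
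\begin{itemize}
\item $d=0$, and every $G$-invariant distribution on $M$ is integrable;
\item $d=1$, and the principal orbit $G/H$ is isotropy irreducible, meaning that $\fg/\fh$ is an irreducible real representation of $H$.
\end{itemize}
Our first theorem says that Korevaar's inequality is the only obstruction to a large first eigenvalue.

\begin{thm}\label{main}
Let a compact Lie group $G$ act smoothly on a closed connected manifold $M$ of dimension $n\ge3$. The following are equivalent.
\begin{enumerate}
\item[(i)] The functional $\lambda_1\Vol^{2/n}$ is bounded on $\RG$.
\item[(ii)] Every $g\in\RG$ satisfies \eqref{korevaar}.
\item[(iii)] Every $g\in\RG$ is conformal to a metric of nonnegative Ricci curvature.
\item[(iv)] The action is rigid.
\end{enumerate}
\end{thm}

In particular, the question of \cite{CDE} has a positive answer.

\begin{cor}
If $d\ge2$, for instance if $G$ is finite, then $M$ carries $G$-invariant metrics of volume one with arbitrarily large $\lambda_1$.
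\end{cor}

\begin{exa}
The functional is bounded for $SO(n)$ acting on $S^n$ and for $T^n$ acting on itself. It is unbounded for $T^{n-1}$ acting on $T^n$, for $U(m)$ acting on $S^{2m}$ or $\mathbb CP^m$, and for $SO(l)\times SO(m)$ acting on $S^{l+m-1}$, where $l,m\ge2$.
\end{exa}

We do not compute the supremum for rigid actions. For $T^n$ acting on itself, this would amount to solving the lattice packing problem in $\R^n$.

\subsection{Raising the spectrum with a fixed volume element}

For nontransitive actions, the unboundedness comes from a more precise statement.

\begin{thm}\label{raise}
Assume that $d\ge1$ and that the action is not rigid. For every $h\in\RG$ and every $\Lambda\ge1$ there are metrics $g_j\in\RG$ with $v_{g_j}=v_h$ such that
$$(\Delta_{g_j}+1)^{-1}\longrightarrow(\Lambda\Delta_h+1)^{-1}$$
in operator norm on $L^2(v_h)$. In particular, $\lambda_k(g_j)\to\Lambda\lambda_k(h)$ and $\lambda_k^G(g_j)\to\Lambda\lambda_k^G(h)$ for all $k$. Moreover $K^{-1}h\le g_j\le Kh$, where $K=K(\Lambda)$ tends to $1$ as $\Lambda\to1$.
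\end{thm}

By \cite[Theorem 1.1]{CDE}, the functional $\lambda_k^G$ has no extremal metric when $1\le d\le n-1$. The functional $\lambda_k$ can have extremal metrics, such as the round sphere for $k=1$. Taking $\Lambda$ close to $1$, we nevertheless obtain the following.

\begin{cor}
Under the assumptions of Theorem \ref{raise}, no $\lambda_k$ with $k\ge1$ has a local maximum, for the $C^0$ topology, among the invariant metrics with a given volume element.
\end{cor}

\subsection{Prescribed eigenvalues}

Fix numbers $V>0$ and $0<a_1\le\dots\le a_N$. The condition $1\le d\le n-1$ in the next theorem is the hypothesis of \cite[Theorem 1.2]{CDE}, and the case $N=1$ already contains that result.

\begin{thm}\label{conformal}
Let $1\le d\le n-1$ and $g_0\in\RG$. If $d\le2$, assume that the $a_k$ are distinct. Then there is a metric $g\in\RG$ conformal to $g_0$ such that
$$\Vol(g)=V\quad\text{and}\quad\lambda_k^G(g)=a_k\quad(1\le k\le N).$$
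\end{thm}

Thus, for $3\le d\le n-1$, the numbers $\Vol,\lambda_1^G,\dots,\lambda_N^G$ are subject to no constraint in a conformal class other than positivity and the ordering of the eigenvalues. The conformal upper bounds of \cite{K} rule out such a statement for the full spectrum. If the conformal class may vary, however, we obtain an equivariant version of the theorem of Colin de Verdi\`ere and Lohkamp.

\begin{thm}\label{full}
Assume that $d\ge1$ and that the action is not rigid. If $d\le2$, assume also that the principal orbits are connected and that the $a_k$ are distinct. Then there is a metric $g\in\RG$ such that
$$\Vol(g)=V\quad\text{and}\quad\lambda_k(g)=\lambda_k^G(g)=a_k\quad(1\le k\le N).$$
\end{thm}

This applies to every finite group and every list $a_1,\dots,a_N$. In the last section we show that the extra assumptions for $d\le2$ cannot simply be dropped, although we do not determine all possible multiplicities in that range. We also discuss surfaces there.

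\section{Oscillating metrics: Proof of Theorem \ref{raise}}

We stretch the metric in one direction and shrink it in another, and reverse the two roles rapidly as we move in a third direction. The determinant stays fixed, but functions of bounded energy only detect the average of the inverse metric, which is large. This averaging is the classical behavior of layered media in homogenization theory (see \cite{JKO}), and we prove what we need of it. Without a group, the idea of changing the volume while nearly preserving the low spectrum appears, with a different construction, in \cite{Loh}.

For later use we work with families. A \emph{family} of metrics is indexed by a compact metric space $P$ and is continuous for the $C^\infty$ topology. Theorem \ref{raise} follows from the next proposition, with $P$ a point, and from the min-max principle on $L^2$ and on its subspace of invariant functions.

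\begin{prop}\label{family}
Assume that $d\ge1$ and that the action is not rigid. For every family $(h_p)$ in $\RG$, every $\Lambda\ge1$ and every $\gamma>0$, there is a family $(g_p)$ in $\RG$ such that, for all $p\in P$,
$$v_{g_p}=v_{h_p},\qquad\|(\Delta_{g_p}+1)^{-1}-(\Lambda\Delta_{h_p}+1)^{-1}\|\le\gamma,$$
and $K^{-1}h_p\le g_p\le Kh_p$, where $K=K(\Lambda)\to1$ as $\Lambda\to1$.
\end{prop}

\subsection{A convergence criterion}

For a smooth field $A$ of $h_p$-symmetric endomorphisms of $TM$, put
$$B_p[A](u,\varphi)=\int_Mh_p(A\nabla u,\nabla\varphi)\,v_{h_p}.$$
If $A$ is positive definite, put $R_p(A)=(1-\Div A\nabla)^{-1}$. Gradient and divergence refer to $h_p$.

\begin{lem}\label{criterion}
Let the eigenvalues of the fields $A_{j,p}$ and $A_p$ lie in a fixed compact subset of $(0,\infty)$, and let $A_p$ be continuous in $p$. Suppose that, along any subsequence,
\begin{equation}\label{weak}
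B_{p_j}[A_{j,p_j}-A_{p_j}](u_j,\varphi)\longrightarrow0
\end{equation}
whenever $\varphi$ is smooth, $p_j$ converges, and $u_j$ converges weakly in $H^1(M)$. Then $\sup_p\|R_p(A_{j,p})-R_p(A_p)\|\to0$.
\end{lem}

\begin{proof}
Otherwise there are, along a subsequence, $p_j\to p$ and $f_j\rightharpoonup f$ in $L^2$ such that $R_{p_j}(A_{j,p_j})f_j$ and $R_{p_j}(A_{p_j})f_j$ stay a definite distance apart in $L^2$. Both sequences are bounded in $H^1$, so we may assume that they converge weakly in $H^1$ and strongly in $L^2$. By \eqref{weak} and the continuity of $A_p$, both limits solve
$$B_p[A_p](u,\varphi)+\int_Mu\varphi\,v_{h_p}=\int_Mf\varphi\,v_{h_p}\qquad(\varphi\in C^\infty(M)).$$
They are therefore equal, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{family}}

We refer to \cite[Ch.~IV]{Br} for standard facts about group actions. The principal orbits fill an open set of full measure. Its quotient is a $d$-manifold, and each principal orbit has a neighborhood equivariantly diffeomorphic to $\R^d\times G/H$, with trivial action on $\R^d$.

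\medskip\noindent\textbf{Step 1.} There are an invariant open set $U$ of full measure, an invariant smooth function $t:U\to\R$ without critical points, and an invariant subbundle $D_1\subset\ker dt$ of constant rank $n_1$, with $1\le n_1\le n-2$.

Indeed, on $\R^d\times G/H$ let $t$ be the first coordinate. If $d\ge2$, let $D_1$ be the direction of the second coordinate. If $d=1$, let $D_1$ be given by a fixed nonzero proper $H$-submodule of $\fg/\fh$, which exists because the action is not rigid. Now take a locally finite cover of the space of principal orbits by balls $O_1,O_2,\dots$, each relatively compact in such a chart. The open sets $O_l\setminus\bigcup_{i<l}\overline{O_i}$ are disjoint and cover the space up to a null set. We let $U$ be the preimage of their union, and define $t$ and $D_1$ separately on each piece.

Let $D_2$ be the $h_p$-orthogonal complement of $D_1$ in $\ker dt$, of rank $n_2=n-1-n_1\ge1$, and let $D_0=(\ker dt)^\perp$. The orthogonal projections $\pi_0,\pi_1,\pi_2$ onto these bundles are invariant and depend continuously on $p$.

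\medskip\noindent\textbf{Step 2.} The function $I(r)=\frac1{2\pi}\int_0^{2\pi}e^{r\sin s}\,ds$ is even and increases from $1$ to $\infty$ on $[0,\infty)$. For $\tau\ge0$ set
$$b_1(\tau,s)=\frac{e^{n_2\tau\sin s}}{I(n_2\tau)},\qquad b_2(\tau,s)=\frac{e^{-n_1\tau\sin s}}{I(n_1\tau)},$$
$$\alpha(\tau)=\big(I(n_2\tau)^{n_1}I(n_1\tau)^{n_2}\big)^{1/n}.$$
Then $b_1$ and $b_2$ have mean $1$ in $s$, and
\begin{equation}\label{det}
\alpha^nb_1^{n_1}b_2^{n_2}=1.
\end{equation}
Define $\tau_0\ge0$ by $\alpha(\tau_0)=\Lambda$. Given an invariant function $\tau\in C_c^\infty(U)$ with $0\le\tau\le\tau_0$, put
$$A_{j,p}=\alpha(\tau)\big(\pi_0+b_1(\tau,jt)\,\pi_1+b_2(\tau,jt)\,\pi_2\big).$$
This field is the identity where $\tau=0$, so it extends smoothly to $M$. The metric $g_{j,p}=h_p(A_{j,p}^{-1}\,\cdot,\cdot)$ is invariant and continuous in $p$. By \eqref{det} its volume element is $v_{h_p}$, and hence
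$$(\Delta_{g_{j,p}}+1)^{-1}=R_p(A_{j,p}).$$
The eigenvalues of $A_{j,p}$ lie in $[K^{-1},K]$ for $K=\Lambda e^{2n\tau_0}$, which tends to $1$ with $\Lambda$.

\medskip\noindent\textbf{Step 3.} We verify \eqref{weak} with $A_p=\alpha(\tau)\Id$. For smooth $\varphi$ and $s\in\R$, consider
$$X_p(\cdot,s)=\alpha(\tau)\sum_{i=1}^2\big(b_i(\tau,s)-1\big)\pi_i\nabla\varphi,\qquad F_p(\cdot,s)=\Div X_p(\cdot,s).$$
The function $F_p(x,s)$ is smooth, compactly supported in $x\in U$, and periodic with mean zero in $s$. Since $dt(X_p)=0$, the divergence of $x\mapsto X_p(x,jt(x))$ contains no term of order $j$: it equals $F_p(x,jt(x))$. Therefore
$$B_p[A_{j,p}-A_p](u,\varphi)=-\int_Mu(x)\,F_p(x,jt(x))\,v_{h_p}.$$
Let $p_j\to p$ and $u_j\rightharpoonup u$ in $H^1$. Then $F_{p_j}\to F_p$ uniformly and $u_j\to u$ strongly in $L^2$. As $t$ is locally a coordinate, the Riemann--Lebesgue lemma shows that $F_p(x,jt(x))$ tends weakly to $0$ in $L^2$. This proves \eqref{weak}, and so $R_p(A_{j,p})\to R_p(\alpha(\tau)\Id)$ uniformly in $p$.

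Finally, choose functions $\tau_l$ as above which tend to $\tau_0$ at every point of $U$. Then $\alpha(\tau_l)\to\Lambda$ in $L^2$. By the Cauchy--Schwarz inequality, Lemma \ref{criterion} applies again and gives $R_p(\alpha(\tau_l)\Id)\to R_p(\Lambda\Id)$ uniformly in $p$. It remains to take $l$ large and then $j$ large. \qed

\section{Rigid actions: Proof of Theorem \ref{main}}

Korevaar's theorem gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. For $d\ge1$, Theorem \ref{raise} gives (i)$\Rightarrow$(iv). We still have to prove (i)$\Rightarrow$(iv) for $d=0$, and (iv)$\Rightarrow$(iii).

Fix an $\operatorname{Ad}(G)$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$ and put $\fm=\fh^\perp$. The resulting normal metric $\gn$ on $G/H$ has nonnegative sectional curvature.

\subsection{Transitive actions}

Invariant distributions on $M=G/H$ correspond to $H$-submodules $\fp\subset\fm$, and the integrable ones are those for which $\fh+\fp$ is a subalgebra. Step 1 below uses the mechanism behind the examples of \cite{U,MU}; H\"ormander's theorem is used in the same way in \cite{P}. The splitting in Step 2 is familiar from the study of homogeneous scalar curvature \cite{WZ,Be}.

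\medskip\noindent\textbf{Step 1.} Suppose that the action is not rigid. Every proper submodule of $\fm$ is an intersection of maximal proper submodules. Hence there is a maximal proper submodule $\fp$ for which $\fh+\fp$ is not a subalgebra. The subalgebra generated by $\fh+\fp$ is $H$-invariant and strictly larger, so it is $\fg$.

Let $X_1,\dots,X_l$ be an orthonormal basis of $\fh+\fp$, viewed as left-invariant vector fields on $G$. H\"ormander's subelliptic estimate \cite{Ho} provides $s>0$ and $C$ with
$$\|u\|_{H^s(G)}^2\le C\Big(\sum_i\|X_iu\|_{L^2}^2+\|u\|_{L^2}^2\Big).$$
Apply this to functions lifted from $M$. The embedding $H^s\subset L^2$ is compact, and a lifted function annihilated by all the $X_i$ is constant, because $M$ is connected. The usual compactness argument yields $c>0$ such that
$$\int_M\big|du|_{\fp}\big|^2\,v_{\gn}\ge c\int_Mu^2\,v_{\gn}$$
for all $u$ of mean zero. Let $g_r$ be obtained from $\gn$ by multiplying it by $r$ on the orthogonal complement of $\fp$. Its volume element is a constant multiple of $v_{\gn}$, so $\lambda_1(g_r)\ge c$. Since $\Vol(g_r)\to\infty$ as $r\to\infty$, condition (i) fails.

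\medskip\noindent\textbf{Step 2.} Suppose that the action is rigid, and write $g\in\RG$ as $\gn(\Phi\,\cdot,\cdot)$. The eigenspaces $\fm_i\subset\fm$ of $\Phi$ are mutually orthogonal $H$-submodules, so all the spaces $\fh+\fm_i$ and $\fh+\fm_i+\fm_l$ are subalgebras. For $i\ne l$,
$$\langle[\fm_i,\fm_l],\fh+\fm_i\rangle=\langle\fm_l,[\fm_i,\fh+\fm_i]\rangle=0,$$
and likewise with $i$ and $l$ exchanged. Thus $[\fm_i,\fm_l]=0$. It follows that $Y\mapsto[X,Y]_\fm$ preserves every $\fm_i$, and hence commutes with $\Phi$, for each $X\in\fm$.

Invariant tensors are parallel for the canonical connection of $G/H$, and the Levi-Civita connection of $\gn$ differs from that connection by the tensor $\frac12[X,Y]_\fm$. So $\Phi$ is parallel for $\gn$. The metrics $g$ and $\gn$ then have the same Levi-Civita connection and the same Ricci tensor, which proves (iii).

\subsection{Cohomogeneity one}

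Let the action be rigid with $d=1$, and let $g\in\RG$. By irreducibility, every invariant metric on $G/H$ is a multiple of $\gn$. If $t$ is the signed distance to a principal orbit, then near that orbit
\begin{equation}\label{warp}
g=dt^2+f(t)^2\gn=f^2\,(ds^2+\gn),\qquad ds=dt/f.
\end{equation}

Suppose first that all orbits are hypersurfaces. The maps $\fg\to T_x(G\cdot x)$ then have constant rank, so the normal metrics of the orbits form a smooth metric on the bundle tangent to the orbits. The restriction of $g$ to this bundle is proportional to it on a dense set, hence everywhere. Thus $f$ extends to a smooth positive function on $M$. By \eqref{warp} and continuity, $f^{-2}g$ has nonnegative Ricci curvature.

Suppose now that some orbit $G\cdot x$ has codimension $l\ge2$, and let $K$ be the stabilizer of $x$. Since $d=1$, the group $K$ acts transitively on the unit normal sphere at $x$, which we may write as $S^{l-1}=K/H$. The nonzero submodule $\fk/\fh$ of $\fg/\fh$ must be all of it. Hence $l=n$, and the identity component $G^0$ fixes $x$. Moreover $K/H=S^{n-1}$ is a component of $G/H$, and irreducibility forces $\gn$ to be round on it. By \eqref{warp}, the Weyl and Cotton tensors of $g$ vanish on a dense set, so $g$ is locally conformally flat.

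The action of $G^0$ has cohomogeneity one and a fixed point. By the structure theorem for such actions \cite[Ch.~IV, \S8]{Br}, $M$ is the union of a ball centered at $x$ and a disk bundle over a second nonprincipal $G^0$-orbit, glued along $S^{n-1}$. By the previous paragraph, this orbit is either a point or a hypersurface, and in the latter case it is doubly covered by $S^{n-1}$. So $\pi_1(M)$ is finite by van Kampen's theorem. Kuiper's theorem \cite{Ku} states that a closed simply connected locally conformally flat manifold is conformal to the round sphere, and it applies to the universal cover of $M$. The deck group, being a finite group of M\"obius transformations, preserves a round metric. Thus $g$ is conformal to a metric of constant positive curvature, and (iii) holds. \qed

\section{Prescribed eigenvalues: Proofs of Theorems \ref{conformal} and \ref{full}}

We follow the strategy of Colin de Verdi\`ere \cite{CV1,CV2}: solve the problem stably on a graph, and then approximate the graph by metrics. At fixed volume, such an approximation multiplies the eigenvalues by a small factor $\eps$. For Theorem \ref{conformal} we cancel this factor by concentrating the metric near an orbit, as in \cite{CDE}. For Theorem \ref{full} we cancel it by Proposition \ref{family}. After scaling we may assume $V=1$.

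\subsection{Weighted graphs}

Let $\Sym_N$ be the space of real symmetric $N\times N$ matrices. Call a continuous map $S:P\to\Sym_N$ \emph{stable} if every continuous map uniformly close enough to $S$ takes a value with eigenvalues $a_1,\dots,a_N$. Stable maps form an open set for the uniform topology.

Let $\Gamma$ be the complete graph on $\{0,\dots,N\}$ if $d\ge3$, and the path with these vertices if $d\le2$. Masses $m_i>0$ with $\sum m_i=1$ and edge weights $c_e>0$ define two quadratic forms on $\R^{N+1}$,
$$m(\xi)=\sum_im_i\xi_i^2,\qquad Q(\xi)=\sum_{e=\{i,l\}}c_e(\xi_i-\xi_l)^2.$$
We write $\one=(1,\dots,1)$. The following lemma is essentially known (see \cite{CV2} for the complete graph, while the path goes back to Stieltjes).

\begin{lem}\label{graph}
There are a closed Euclidean ball $P$, forms $m_p,Q_p$ as above, and $m_p$-orthonormal bases $\one,\xi^1(p),\dots,\xi^N(p)$, all continuous in $p\in P$, such that the matrix of $Q_p$ in $\xi^1(p),\dots,\xi^N(p)$ is a stable function of $p$.
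\end{lem}

\begin{proof}
For the complete graph take $m_i=1/(N+1)$, and let $\xi^k$ be the normalization of $\omega^k=(1,\dots,1,-k,0,\dots,0)^T$, which begins with $k$ ones. Put $\beta_k=a_{N+1-k}$ and $L=\sum_k\beta_k\,\omega^k(\omega^k)^T/(k(k+1))$. For $0\le i<l\le N$,
$$L_{il}=-\frac{\beta_l}{l+1}+\sum_{k>l}\frac{\beta_k}{k(k+1)}\le-\frac{\beta_l}{N+1}<0.$$
For $p\in\Sym_N$, let $Q_p$ be the form with $\one$ in its kernel and with matrix $p$ in $\xi^1,\dots,\xi^N$. We have just shown that its edge weights are positive at $p_0=\operatorname{diag}(\beta_1,\dots,\beta_N)$. They remain positive on a small ball $P$ about $p_0$. If $S'$ is close to the inclusion $P\subset\Sym_N$, then $p\mapsto p-S'(p)+p_0$ maps $P$ to itself. By Brouwer's theorem, $S'$ takes the value $p_0$.

For the path, let $P\subset\R^N$ be a ball about $(a_1,\dots,a_N)$ consisting of strictly increasing positive lists. Let $L$ be the matrix of multiplication by the variable in the basis of orthonormal polynomials for the counting measure on $\{0,p_1,\dots,p_N\}$. If the leading coefficients are given alternating signs, then $L$ is symmetric and tridiagonal with $L_{i,i+1}<0$. It is continuous in $p$ and has eigenvalues $0,p_1,\dots,p_N$. By the Perron--Frobenius theorem, its kernel is spanned by a unit vector $\omega$ with positive entries. Put $m_i=\omega_i^2$ and $c_{\{i,i+1\}}=-L_{i,i+1}\omega_i\omega_{i+1}$. The map $\xi\mapsto(\omega_i\xi_i)_i$ carries $m_p$ to the Euclidean form and $Q_p$ to the form of $L$, so the positive eigenvalues of $Q_p$ relative to $m_p$ are $p_1,\dots,p_N$. Choose the bases by the Gram--Schmidt process. Stability follows from Brouwer's theorem as before, with $S'(p)$ replaced by its ordered list of eigenvalues.
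\end{proof}

\subsection{Geometry of the construction}

We treat two settings together.
\begin{itemize}
\item[(C)] For Theorem \ref{conformal}, $\Omega$ is the Euclidean unit ball in $\R^d$.
\item[(F)] For Theorem \ref{full}, $\Omega$ is $M$ with a fixed metric $g_0\in\RG$.
\end{itemize}
Integrals over $\Omega$ refer to these metrics.

\begin{lem}\label{wells}
There are nonnegative functions $\psi_i,\chi_e\in C_c^\infty(\Omega)$, indexed by the vertices and edges of $\Gamma$ and invariant in setting \textup{(F)}, with the following properties.
\begin{enumerate}
\item The sets $W_i=\{\psi_i>0\}$ are nonempty and connected, and their closures are disjoint.
\item The supports of the $\chi_e$ are disjoint, and the support of $\chi_e$ misses $\overline{W_k}$ if $k\notin e$.
\item If $e=\{i,l\}$, then $\chi_e>0$ along some path from $W_i$ to $W_l$.
\end{enumerate}
\end{lem}

\begin{proof}
In setting (C), embed $\Gamma$ in $\Omega$ with straight edges. Let the $W_i$ be small balls about the vertices, and support $\chi_e$ near the part of $e$ outside the concentric balls of half the radius. In setting (F) with connected principal orbits, pull these functions back to an open set $\R^d\times G/H\subset M$.

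There remains setting (F) with $d\ge3$. Call a set \emph{thin} if it is a finite union of sets $G\cdot\beta([0,1])$, where $\beta$ is a smooth, possibly constant, path. The map $G\times[0,1]\to M$ which parametrizes such a set has rank at most $n-d+1\le n-2$. So thin sets are compact, invariant, and of Hausdorff dimension at most $n-2$ \cite[3.4.3]{F}. Their complements are therefore dense and connected \cite[Chs.~IV and VII]{HW}.

Given a thin set, choose a point $x$ outside it. Within the complement, join $x$ to each component of $G\cdot x$ and to one other orbit. The translates of these paths form a connected thin set which is disjoint from the given one and contains infinitely many orbits. By induction we obtain disjoint sets $Z_0,\dots,Z_N$ of this kind. For each edge $e$ and each $i\in e$ choose $x_{e,i}\in Z_i$, all these points lying in different orbits. Then, for each edge $e=\{i,l\}$ in turn, join $x_{e,i}$ to $x_{e,l}$ by a path and let $Z_e$ be the union of its translates. We choose this path to avoid the thin set formed by the $Z_k$ with $k\notin e$, the sets $Z_{e'}$ already constructed, and the orbits of the points chosen for the other edges.

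Finally, take $\psi_i$ and $\chi_e$ positive exactly on the open $r$-neighborhoods of $Z_i$ and $Z_e$, with $r$ small, and average them over $G$.
\end{proof}

Put $q=n/(n-2)$ and normalize $\psi_i$ by $\int_\Omega\psi_i^q=1$. For $e=\{i,l\}$, the infimum of $\int_\Omega\chi_e|du|^2$ over all $u\in H^1(\Omega)$ with $u=0$ on $W_i$ and $u=1$ on $W_l$ is positive, by the Poincar\'e inequality on a neighborhood of the path in (3). Normalize $\chi_e$ so that this infimum is $1$. For $\eta>0$ define
$$s_p=\eta+\sum_ec_e(p)\chi_e,$$
$$Q_p^\eta(\xi)=\min\Big\{\int_\Omega s_p|du|^2:\ u\in H^1(\Omega),\ u=\xi_i\text{ on }W_i\text{ for all }i\Big\}.$$
The minimizer $u_{p,\xi}$ is linear in $\xi$, and $Q_p^\eta$ is a quadratic form which depends continuously on $p$.

We claim that $Q_p^\eta\to Q_p$ uniformly in $p$ as $\eta\to0$. The normalization gives $Q_p^\eta\ge Q_p$. Conversely, given $\gamma>0$, choose functions $u_e$ admissible in the above infimum with $\int\chi_e|du_e|^2\le1+\gamma$. Choose cutoff functions $\zeta_e$ with disjoint supports, equal to $1$ on the support of $\chi_e$ and to $0$ on $W_k$ for $k\notin e$. Choose also a smooth function $u^0$, linear in $\xi$ and equal to $\xi_i$ on each $W_i$. The test function
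$$u^0+\sum_{e=\{i,l\}}\zeta_e\big(\xi_i+(\xi_l-\xi_i)u_e-u^0\big)$$
gives $Q_p^\eta(\xi)\le(1+\gamma)Q_p(\xi)+C_\gamma\eta|\xi|^2$, and the claim follows.

From now on $\eta$ is fixed, so small that the matrix $S(p)$ of $Q_p^\eta$ in $\xi^1(p),\dots,\xi^N(p)$ is a stable function of $p$. For $0<\eps<1$ put
$$\sigma=\sigma_{\eps,p}=\sum_im_i(p)^{1/q}\psi_i+\eps s_p.$$
In each setting we now define a metric $g=g_{\eps,p}\in\RG$, a function space $\mathcal H$ and a quadratic form $\mathcal E=\mathcal E_{\eps,p}$ on it. We write $\|u\|^2=\int_Mu^2v_g$.

\medskip\noindent\textbf{Setting (F).} Let $g=\sigma^{2/(n-2)}g_0$, $\mathcal H=H^1(M)$ and $\mathcal E(u)=\eps^{-1}\int_M|du|_g^2v_g$. Then
\begin{equation}\label{formsF}
\mathcal E(u)=\eps^{-1}\int_\Omega\sigma|du|^2,\qquad\|u\|^2=\int_\Omega\sigma^qu^2.
\end{equation}

\medskip\noindent\textbf{Setting (C).} Fix an open set $\R^d\times G/H\subset M$, with coordinate $z\in\R^d$. For functions of $z$, integration over the orbits turns $u^2v_{g_0}$ into $w(z)u^2dz$ and $|du|_{g_0}^2v_{g_0}$ into $A_z(du,du)\,dz$, where $w$ and $A$ are smooth and positive. A linear change of $z$ gives $A_0=w(0)\Id$. Replacing $(g_0,z)$ by $(c^2g_0,cz)$ preserves this relation and multiplies $w(0)$ by $c^{n-d}$, so we may assume $w(0)=1$.

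Define $\delta$ by $\eps=\delta^{2(n-d)/n}$. Since $d<n$, it tends to $0$ with $\eps$. Use $y=z/\delta$ to identify $\Omega\times G/H$ with the tube $T=\{|z|<\delta\}$, and extend $\sigma$ to $M$ by the constant $\eps\eta$. Let $\theta$ be a smooth invariant function with $0<\theta_0\le\theta\le1$, equal to $1$ on $T$ and to the constant $\theta_0$ outside $\{|y|<1+r\}$. Put
$$g=\delta^{-2d/n}(\theta\sigma)^{2/(n-2)}g_0,\qquad\mathcal E(u)=\int_M|du|_g^2\,v_g,$$
and let $\mathcal H$ consist of the invariant functions in $H^1(M)$. Over the chart, the integrands of $\mathcal E(u)$ and $\|u\|^2$ become
\begin{equation}\label{formsC}
\eps^{-1}\theta\sigma\,A_{\delta y}(d_yu,d_yu)\,dy\qquad\text{and}\qquad(\theta\sigma)^q\,w(\delta y)\,u^2\,dy.
\end{equation}
Thus the contributions of $T$ are given by \eqref{formsF}, up to factors $1+O(\delta)$.

We choose $\theta_0$ and $r$ so that the rest of $M$ is negligible. For fixed $\eps$, the H\"older, Sobolev and Poincar\'e inequalities give
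\begin{align*}
\int_{M\setminus T}u^2v_g&\le C(\theta_0^q+r^{2/n})\|u\|_{H^1(g_0)}^2,\\
\|u\|_{H^1(g_0)}^2&\le C\theta_0^{-1}\Big(\mathcal E(u)+\int_Tu^2v_g\Big),
\end{align*}
with $C$ independent of $p$, $\theta_0$ and $r\le1$. As $q>1$, we can choose first $\theta_0\le\eps$ and then $r\le\eps$, independently of $p$, so that
\begin{equation}\label{outside}
\int_{M\setminus T}u^2v_g\le\eps\Big(\mathcal E(u)+\int_Tu^2v_g\Big).
\end{equation}

\subsection{Convergence to the graph}

In either setting, define $J:\mathcal H\to\R^{N+1}$ by $(Ju)_i=\int_\Omega\psi_i^qu$. Let $0=\ell_0<\ell_1\le\cdots$ be the eigenvalues of $\mathcal E$ on $\mathcal H$ relative to $\|\cdot\|^2$, and let $E_{\eps,p}$ be the span of orthonormal eigenfunctions for $\ell_0,\dots,\ell_N$.

\begin{lem}\label{limit}
For small $\eps$ and all $p$, we have $\ell_N<\ell_{N+1}$, and $J:E_{\eps,p}\to\R^{N+1}$ is an isomorphism. It carries $\|\cdot\|^2$ and $\mathcal E$ to forms which converge to $m_p$ and $Q_p^\eta$, uniformly in $p$, as $\eps\to0$.
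\end{lem}

\begin{proof}
By compactness of $P$, it is enough to prove the assertions along a subsequence of any given sequence $(\eps_j,p_j)\to(0,p)$. We use two facts.

\smallskip
(a) \emph{If $\mathcal E_j(u_j)+\|u_j\|_j^2$ is bounded, then so is $Ju_j$. If moreover $Ju_j\to\xi$, then $\|u_j\|_j^2\to m_p(\xi)$ and $\liminf\mathcal E_j(u_j)\ge Q_p^\eta(\xi)$.}

Since $\eps^{-1}\sigma\ge\eta$ and $\sigma^q\ge m_0\psi_0^q$, the sequence $u_j$ is bounded in $H^1(\Omega)$. Consider any subsequence which converges to some $u$, weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. We have $\int_\Omega\psi_i|du_j|^2=O(\eps_j)$, so $u$ is constant on the connected set $W_i$, and its value there is $\xi_i$. The functions $\sigma^q$ converge uniformly to $\sum m_i(p)\psi_i^q$. Together with \eqref{outside} in setting (C), this gives the limit of the norms. Finally $\eps_j^{-1}\sigma\ge s_{p_j}$, so $\liminf\mathcal E_j(u_j)\ge\int_\Omega s_p|du|^2\ge Q_p^\eta(\xi)$.

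\smallskip
(b) \emph{For $\xi\in\R^{N+1}$ there are $u_j\in\mathcal H$, linear in $\xi$, with $\mathcal E_j(u_j)\to Q_p^\eta(\xi)$ and $\|u_j\|_j^2\to m_p(\xi)$.}

In setting (F) take $u_j=u_{p,\xi}$, whose differential vanishes on every $W_i$. In setting (C), extend $u_{p,\xi}$ by a fixed linear extension operator to an $H^1$ function $u(y)$ supported in $\{|y|<2\}$. By \eqref{formsC}, its energy outside $T$ is at most $C\int_{1<|y|<2}\theta|du|^2dy$, which tends to $0$ by dominated convergence. Its norm outside $T$ tends to $0$ by \eqref{outside}. This proves (b).

\smallskip
Let $\mu_0\le\dots\le\mu_N$ be the eigenvalues of $Q_p^\eta$ relative to $m_p$, and let $\varphi_j^k$ be orthonormal eigenfunctions of $\mathcal E_j$. By (b) and the min-max principle, we may assume for $k\le N$ that their eigenvalues converge to limits $\bar\ell_k\le\mu_k$. By (a), we may also assume that $J\varphi_j^k$ converges to a vector $\omega^k$. Applying (a) to linear combinations, we see that $\omega^0,\dots,\omega^N$ is an $m_p$-orthonormal basis and that
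$$Q_p^\eta\Big(\sum_kt_k\omega^k\Big)\le\sum_k\bar\ell_kt_k^2\qquad(t\in\R^{N+1}).$$
The difference of the two sides is a nonnegative form with trace $\sum(\bar\ell_k-\mu_k)\le0$, so it vanishes. This proves the assertions about $J$. If $\ell_{N+1}$ stayed bounded along a subsequence, the same argument would produce $N+2$ orthonormal vectors in $\R^{N+1}$. Hence $\ell_{N+1}\to\infty$.
\end{proof}

For fixed small $\eps$, the gap $\ell_N<\ell_{N+1}$ makes $E_{\eps,p}$ continuous in $p$. Note that $J1=\one$. Applying the Gram--Schmidt process to $1,J^{-1}\xi^1(p),\dots,J^{-1}\xi^N(p)$, we obtain an orthonormal basis $\phi^1(p),\dots,\phi^N(p)$, continuous in $p$, of the functions of mean zero in $E_{\eps,p}$. By Lemma \ref{limit}, the matrix of $\mathcal E$ in this basis tends to $S(p)$, and $\Vol(g_{\eps,p})=\|1\|^2$ tends to $1$, both uniformly in $p$.

Let $h_p=\Vol(g_{\eps,p})^{-2/n}g_{\eps,p}$, which has volume one, and rescale the $\phi^k(p)$ so that they remain orthonormal. Let $\widetilde S(p)$ be the matrix in this basis of $\Delta_{h_p}$ in setting (C), and of $\eps^{-1}\Delta_{h_p}$ in setting (F). Then $\widetilde S\to S$ uniformly as $\eps\to0$. We fix $\eps$ so that $\widetilde S$ is stable.

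\subsection{Proof of Theorem \ref{conformal}}

In setting (C), the metrics $h_p$ are invariant, conformal to $g_0$ and of volume one. The eigenvalues of $\widetilde S(p)$ are $\lambda_1^G(h_p),\dots,\lambda_N^G(h_p)$. By stability they equal $a_1,\dots,a_N$ for some $p$. \qed

\subsection{Proof of Theorem \ref{full}}

In setting (F), the space $E_{\eps,p}$ is preserved by $G$, and $J$ is $G$-invariant and injective on it. So the functions $\phi^k(p)$ are invariant.

Apply Proposition \ref{family} to $(h_p)$ with $\Lambda=1/\eps$, obtaining a family $(g_p)$ of invariant metrics of volume one. The eigenvalues of $(\Lambda\Delta_{h_p}+1)^{-1}$ which correspond to $\lambda_1,\dots,\lambda_N$ are separated from the rest of its spectrum, uniformly on the compact set $P$. Hence, for small $\gamma$, the spectral projection of $\Delta_{g_p}$ for $\lambda_1(g_p),\dots,\lambda_N(g_p)$ has rank $N$ and is continuous in $p$. As $\gamma\to0$, it converges uniformly to the corresponding projection for $h_p$.

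Apply this projection to the $\phi^k(p)$ and orthonormalize. The new basis is continuous in $p$, and it consists of invariant functions because the projection commutes with $G$. In particular $\lambda_k(g_p)=\lambda_k^G(g_p)$ for $k\le N$. As $\gamma\to0$, the matrix of $(\Delta_{g_p}+1)^{-1}$ in this basis tends uniformly to $(\widetilde S(p)+1)^{-1}$, so the matrix of $\Delta_{g_p}$ tends uniformly to $\widetilde S(p)$. For small $\gamma$, stability provides a $p$ for which its eigenvalues are $a_1,\dots,a_N$. \qed

\section{Low cohomogeneity and surfaces}\label{low}

We first explain the restrictions in Theorems \ref{conformal} and \ref{full}.

\begin{exa}
Let $SO(5)$ act on the second factor of $S^2\times S^4$, so that $d=2$. The invariant spectrum is that of a weighted Laplacian on $S^2$, which is conjugate to a Schr\"odinger operator. Its first positive eigenvalue therefore has multiplicity at most $3$ (see \cite{Ch,CV2}). A nontrivial real representation of $SO(5)$ has dimension at least $5$. So a list with $a_1=\dots=a_4<a_5$ is the beginning of neither the invariant nor the full positive spectrum of an invariant metric.
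\end{exa}

\begin{exa}
Let $G=\mathbb Z_3\times T^2$ act by translations on $S^1\times T^2$. This action is not rigid, but its orbits are disconnected. Since $G$ has no nontrivial homomorphism to $\{\pm1\}$, an eigenfunction for a simple positive eigenvalue is invariant, and so has at least six nodal domains. By Courant's theorem, $\lambda_1$ is never simple.
\end{exa}

On surfaces, the conformal unboundedness of \cite[Theorem 1.2]{CDE} persists. For $S^2$ this is contained in \cite{AF}.

\begin{prop}
If $n=2$ and $d=1$, then $\lambda_1^G\Vol$ is unbounded among the invariant metrics conformal to any given $g_0\in\RG$.
\end{prop}

\begin{proof}
Fix an open set $\R\times G/H\subset M$ with coordinate $z$, and a nonzero function $\psi\ge0$ in $C_c^\infty(-1,1)$. For $0<\delta<1$, the area of $g_\delta=(\delta+\delta^{-1}\psi(z/\delta))g_0$ is bounded away from $0$, and the Dirichlet integral $\mathcal E$ does not depend on $\delta$. Let $u$ be invariant, and subtract a constant so that $u=0$ at $z=0$. The Cauchy--Schwarz inequality gives $u(z)^2\le C|z|\mathcal E(u)$ for $|z|\le1$, and the Poincar\'e inequality then gives $\int_Mu^2v_{g_0}\le C\mathcal E(u)$. Together these imply $\int_Mu^2v_{g_\delta}\le C\delta\,\mathcal E(u)$. Hence $\lambda_1^G(g_\delta)\ge1/(C\delta)$.
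\end{proof}

\begin{rem}
Theorem \ref{conformal} itself fails for $n=2$. If $S^1$ acts on one factor of a flat torus $S^1\times S^1$, then invariant functions satisfy $(\max u-\min u)^2\le C\mathcal E(u)$. It follows that $\lambda_1^G\Vol\ge1/C$ throughout the invariant conformal class.
\end{rem}

\end{document}
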